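\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\vep}{\varepsilon}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\umd}{\overline{\operatorname{mdim}}}
\newcommand{\lmd}{\underline{\operatorname{mdim}}}

\begin{document}

\title[On the wild points of generic torus homeomorphisms]{On the points with wild rotation set for generic conservative homeomorphisms on $\mathbb T^2$}
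\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Lima and Varandas: for a $C^0$-generic area-preserving homeomorphism of $\T^2$ homotopic to the identity, the pointwise rotation set is connected, and the points with wild rotation set form a Baire residual set with full topological pressure and full metric mean dimension. One explicit perturbation, a twist in each square of a grid, shows that every orbit is shadowed by a set of maximal complexity. Hence all level sets of the pointwise rotation set are large. The proof uses no specification or gluing orbit property, no measure-theoretic entropy and no Moran construction.
\end{abstract}

\maketitle

\section{Introduction}

Topological pressure and metric mean dimension measure how many different orbits start in a given set. The second quantity, due to Lindenstrauss and Weiss \cite{LW}, remains informative when the entropy is infinite, as it is for generic surface homeomorphisms \cite{Yano}. We are concerned with the size, in both senses, of sets defined by rotation on the torus.

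Let $f$ be a homeomorphism of $\T^d=\R^d/\Z^d$ homotopic to the identity, let $\pi:\R^d\to\T^d$ be the projection and let $F$ be a lift of $f$. The displacement
\[
D_n(x)=F^n(z)-z, \qquad z\in\pi^{-1}(x),
\]
is a well-defined continuous function of $x\in\T^d$. The \emph{rotation set} $\rho(F)$ is the compact set of all limits of sequences $D_{n_i}(x_i)/n_i$ with $x_i\in\T^d$ and $n_i\to\infty$. We write $\rho(F,x)$ for the set of accumulation points of $(D_n(x)/n)_{n\ge1}$. The \emph{pointwise rotation set} is $\rho_p(F)=\bigcup_x\rho(F,x)\subset\rho(F)$, and the set of \emph{wild points} is
\[
W_f=\{x\in\T^d:\ \rho(F,x)=\rho_p(F)\text{ and this set is not a single vector}\}.
\]

For $d=2$, Misiurewicz and Ziemian \cite{MZ} proved that $\rho(F)$ is convex, and Llibre and MacKay \cite{LM} realized continua in its interior as sets $\rho(F,x)$. Lima and Varandas \cite{LV} asked how many points realize a given set. Their main theorem, the first of \cite[Subsection~2.1]{LV}, says that for generic conservative $f$ the set $W_f$ is residual and has full pressure and full metric mean dimension.

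Their argument starts from two genericity theorems: specification, by Guih\'eneuf and Lefeuvre \cite{GL}, and non-empty interior of $\rho(F)$, by Guih\'eneuf and Koropecki \cite{GK}. It continues with two inductive constructions for maps with the gluing orbit property, one for residuality and one for pressure. The latter follows Thompson \cite{Th} and rests on the variational principle and Katok's entropy formula. It estimates the set of all points whose averages diverge, as do the related results in \cite{DOT,FO,LL}. That set can have much more entropy than the set of wild points, even under specification (see Section~\ref{sec:comments}), so the statement about $W_f$ needs a further argument.

Here we prove the theorem for $W_f$ itself, and we need none of these ingredients. Two orbits that stay close forever have the same rotation set. It is therefore enough to find \emph{one} wild point and to know that \emph{every} orbit is shadowed by many others.

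Section~\ref{sec:state} contains the statements and the sources of the ideas, and Section~\ref{sec:prelim} the definitions. In Section~\ref{sec:wild} we deduce the main theorem from a quantitative shadowing theorem, which is proved in Section~\ref{sec:shadow}. We close with some comments in Section~\ref{sec:comments}.

\section{Statement of the main results}\label{sec:state}

\subsection{Wild points of conservative homeomorphisms}

Let $\Homeo_{0,\lambda}(\T^d)$ be the space of homeomorphisms of $\T^d$ that are homotopic to the identity and preserve Lebesgue measure $\lambda$, with the $C^0$-topology. We abbreviate $\cH=\Homeo_{0,\lambda}(\T^2)$. The following statement contains the theorem of Lima and Varandas.

\begin{maintheorem}\label{thm:main}
For every $f$ in a Baire residual subset of $\cH$ and every lift $F$ of $f$:
\begin{enumerate}
\item $\rho_p(F)$ equals $\rho(F)$, has non-empty interior and is convex, hence connected;
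\item $W_f$ is Baire residual in $\T^2$ and has full topological pressure and full metric mean dimension.
\end{enumerate}
More precisely, let $L$ be $W_f$ or any other level set $\{y:\rho(F,y)=\rho(F,x)\}$, $x\in\T^2$. Then $P_L(f,\psi)=P_{\rm top}(f,\psi)=+\infty$ for every $\psi\in C^0(\T^2,\R)$, and
\[
\umd_L(f)=\umd(f)=2,\qquad \lmd_L(f)=\lmd(f)=0.
\]
\end{maintheorem}

Part of the proof works in every dimension. Combined with \cite{GL}, it also recovers the conservative convexity theorem of \cite{LV}.

\begin{maincorollary}\label{cor:convex}
Let $d\ge2$. For every $f$ in a Baire residual subset of $\Homeo_{0,\lambda}(\T^d)$ and every lift $F$, the set $\rho(F)$ is convex and $W_f$ is Baire residual in $\T^d$.
\end{maincorollary}

\subsection{Points that shadow a pseudo-orbit}

In the next result $h_Z(f,\vep)$ is the entropy of a set $Z$ at scale $\vep$ (see Subsection~\ref{sec:entropy}).

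\begin{maintheorem}\label{thm:shadow}
For each $k\ge1$ there is an open and dense set $\mathcal O_k\subset\cH$ with the following property. If $f\in\mathcal O_k$, there are $\delta>0$ and $0<\vep<1/k$ such that, for every $\delta$-pseudo-orbit of $f$, the set $Z$ of points that $\frac1k$-shadow it is non-empty and
\[
h_Z(f,\vep)\ge\Big(2-\frac1k\Big)|\log\vep|.
\]
\end{maintheorem}

\subsection{Overview of the proof}

To prove Theorem~\ref{thm:shadow} we cut $\T^2$ into small squares and mark nearly $\vep^{-2}$ points in each non-empty set $Q\cap f^{-1}(Q')$, where $Q,Q'$ are squares. We then stir the inside of each square so that an orbit with a prescribed itinerary of squares can pass near any of the available marked points at each step. Stirring preserves the squares. It is thus a small perturbation and creates no new itineraries, however many points were marked.

Perturbing inside a grid in general position is the strategy of \cite{GL} for generic shadowing. Horseshoes with many separated boxes, placed along a periodic orbit, were used in \cite{CRV} and, for conservative maps, in \cite{LR} to show that $\umd(f)$ is generically maximal. We place such boxes along all itineraries at once, and an explicit twist replaces the local modification theorem used in \cite{GL,LR}. Orbits are found by stretching paths across boxes, a method of Kennedy and Yorke \cite{KY} and Papini and Zanolin \cite{PZ}; see \cite{PiZ} for its use with twist maps. In Proposition~\ref{prop:wild}, the Baire argument is the classical one for points of maximal oscillation (cf.\ \cite{DGS}), and the use of translations comes from \cite{GK}.

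The only non-elementary result quoted in the proof of Theorem~\ref{thm:main} is the density of diffeomorphisms in $\cH$. It serves only to show that $\lmd(f)=0$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Shadowing and lifts}

We use the flat distance on $\T^d$. A sequence $(x_n)_{n\ge0}$ is a \emph{$\delta$-pseudo-orbit} of $f$ if $\dist(f(x_n),x_{n+1})<\delta$ for all $n$; a finite such sequence is a \emph{$\delta$-chain}. A point $y$ \emph{$\eta$-shadows} $(x_n)$ if $\dist(f^n(y),x_n)<\eta$ for all $n\ge0$. The map has the \emph{shadowing property} if for each $\eta>0$ there is $\delta>0$ such that every $\delta$-pseudo-orbit is $\eta$-shadowed by some point. The same terms apply to $F$ on $\R^d$.

Let $f\in\Homeo_{0,\lambda}(\T^d)$. Its lift $F$ is uniformly continuous, so there is $0<\eta_0<1/4$ such that $\|z-z'\|<\eta_0$ implies $\|F(z)-F(z')\|<1/4$.

\begin{lemma}\label{lem:lift}
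Let $\eta\le\eta_0$ and let $(z_n)$ be a $\frac14$-pseudo-orbit of $F$. If $y$ $\eta$-shadows $(\pi(z_n))$, then some lift of $y$ $\eta$-shadows $(z_n)$. In particular:
\begin{enumerate}
\item if $y$ $\eta_0$-shadows the orbit of $x$, then $\rho(F,y)=\rho(F,x)$;
\item if $f$ has the shadowing property, then so does $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the lift $z$ of $y$ with $\|z-z_0\|<\eta$. If $\|F^n(z)-z_n\|<\eta$, then $\|F^{n+1}(z)-z_{n+1}\|<1/2$. This norm therefore equals the distance between the projections, which is less than $\eta$. The first assertion follows by induction, and it implies (2). For a true orbit it gives $\|D_n(y)-D_n(x)\|<2\eta_0$ for all $n$, hence (1).
\end{proof}

\begin{lemma}\label{lem:chain}
For each $\delta>0$ there is $K$ such that any $x\in\T^d$ is joined to any $y\in\T^d$ by a $\delta$-chain with at most $K$ steps.
\end{lemma}

\begin{proof}
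Cover $\T^d$ by finitely many open balls $U_i$ of diameter less than $\delta/2$. By Poincar\'e recurrence there are $a_i\in U_i$ and $n_i\ge1$ with $f^{n_i}(a_i)\in U_i$. By connectedness, some sequence of distinct balls, each meeting the next, leads from $f(x)$ to $y$. Running through their orbit segments in turn gives the chain, with $K=1+\sum_i n_i$.
\end{proof}

\subsection{Pressure and metric mean dimension}\label{sec:entropy}

Let $B_n(x,\vep)$ be the open ball for the distance $d_n(x,y)=\max_{0\le j<n}\dist(f^j(x),f^j(y))$. A set is \emph{$(n,\vep)$-separated} if its points are at mutual $d_n$-distance greater than $\vep$. For continuous $\psi$ put $S_n\psi=\sum_{j<n}\psi\circ f^j$ and
\[
P(f,\psi,\vep)=\limsup_{n\to\infty}\frac1n\log\sup_E\sum_{x\in E}e^{S_n\psi(x)},
\]
where $E$ ranges over the $(n,\vep)$-separated sets. For a non-empty set $Z$, let $P_Z(f,\psi,\vep)$ be the infimum of those $s\in\R$ for which
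\[
\lim_{\ell\to\infty}\ \inf\ \sum_i\exp\Big(-sn_i+\sup_{B_{n_i}(x_i,\vep)}S_{n_i}\psi\Big)=0,
\]
the inner infimum being over countable covers of $Z$ by balls $B_{n_i}(x_i,\vep)$ with $n_i\ge\ell$. The limits of these two quantities as $\vep\to0$ are the pressures $P_{\rm top}(f,\psi)$ and $P_Z(f,\psi)$. Write $h(f,\vep)=P(f,0,\vep)$ and $h_Z(f,\vep)=P_Z(f,0,\vep)$. The upper and lower metric mean dimensions are
\[
\umd(f)=\limsup_{\vep\to0}\frac{h(f,\vep)}{|\log\vep|},\qquad
\lmd(f)=\liminf_{\vep\to0}\frac{h(f,\vep)}{|\log\vep|},
\]
and $\umd_Z(f)$, $\lmd_Z(f)$ are defined in the same way from $h_Z(f,\vep)$. As in \cite{LV}, the word \emph{full} means that the quantities for $Z$, both upper and lower, agree with those for $f$.

The number $h_Z(f,\vep)$ is non-decreasing in $Z$ and non-increasing in $\vep$. The balls $B_n(x,2\vep)$ centered on a maximal $(n,\vep)$-separated set cover the torus, so
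\begin{equation}\label{eq:compare}
0\le h_Z(f,2\vep)\le h(f,\vep).
\end{equation}
Since $S_n\psi\ge-n\|\psi\|_\infty$, for every $\vep>0$ we also have
\begin{equation}\label{eq:pressure}
P_Z(f,\psi)\ge h_Z(f,\vep)-\|\psi\|_\infty,\qquad P_{\rm top}(f,\psi)\ge h(f,\vep)-\|\psi\|_\infty .
\end{equation}

The next lemma uses the smoothing theorem of Oh and Sikorav (\cite{Oh}; see also \cite[Theorem~5.1]{OM} and \cite[Section~1]{Mu}): \emph{every area-preserving homeomorphism of a closed orientable surface is a $C^0$-limit of area-preserving diffeomorphisms.}

\begin{lemma}\label{lem:upper}
Every $f\in\cH$ satisfies $\umd(f)\le2$. Moreover, $\lmd(f)=0$ for all $f$ in a Baire residual set $\mathcal S\subset\cH$.
\end{lemma}

\begin{proof}
Suppose that $N$ balls $B_n(x_i,\vep/2)$ cover $\T^2$. A point of a $(jn,\vep)$-separated set is determined by a list of balls it visits at times $0,n,\dots,(j-1)n$. Hence
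\begin{equation}\label{eq:cover}
h(f,\vep)\le\tfrac1n\log N .
\end{equation}
Taking $n=1$ and $N=O(\vep^{-2})$ gives the first assertion.

Let $\mathcal S_k$ be the set of $f$ that have such a cover with $N\le\vep^{-n/k}$, for some $n\ge1$ and $\vep<1/k$. It is open, because the covering condition reads $\max_y\min_i d_n(x_i,y)<\vep/2$. If $f$ has Lipschitz constant $A\ge1$, then $N=O(\vep^{-2}A^{2n})$ balls suffice. Choosing $\vep$ with $\vep^{-1/k}>A^2$ and then $n$ large shows that $f\in\mathcal S_k$. So $\mathcal S_k$ is dense by the smoothing theorem, and \eqref{eq:cover} gives $\lmd(f)=0$ on $\mathcal S=\bigcap_k\mathcal S_k$.
\end{proof}

\section{The set of points with wild rotation set}\label{sec:wild}

In this section we prove Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:shadow}, and Corollary~\ref{cor:convex}.

\subsection{Conservative homeomorphisms with the shadowing property}

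\begin{proposition}\label{prop:wild}
If $f\in\Homeo_{0,\lambda}(\T^d)$ has the shadowing property, then $\rho_p(F)=\rho(F)$, this set is convex with non-empty interior, and $W_f$ is Baire residual.
\end{proposition}

\begin{proof}
Fix $v,w\in\rho(F)$, $x\in\T^d$ and $\eta>0$. By Lemma~\ref{lem:lift} there is $0<\delta<1/4$ such that every $\delta$-pseudo-orbit of $F$ is $\eta$-shadowed. Choose $a_i,b_i\in\T^d$ and $m_i,n_i\to\infty$ with $D_{m_i}(a_i)/m_i\to v$ and $D_{n_i}(b_i)/n_i\to w$.

Form a $\delta$-chain that starts at $x$, runs $n_i$ times through $a_i,\dots,f^{m_i}(a_i)$ and then $m_i$ times through $b_i,\dots,f^{n_i}(b_i)$, with connections given by Lemma~\ref{lem:chain}. It has $\ell_i=2m_in_i+O(m_i+n_i)$ steps. Lift it to a $\delta$-chain of $F$, continue it by a true orbit, and shadow it. Each connecting step has length at most $\|D_1\|_\infty+\delta$, so we obtain $y_i\in B(x,\eta)$ with
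\begin{equation}\label{eq:mid}
\frac{D_{\ell_i}(y_i)}{\ell_i}
=\frac{n_iD_{m_i}(a_i)+m_iD_{n_i}(b_i)+O(m_i+n_i)}{2m_in_i+O(m_i+n_i)}
\longrightarrow\frac{v+w}2 .
\end{equation}
Thus the closed set $\rho(F)$ contains the midpoint of any two of its points, and it is convex.

Since $x$ and $\eta$ are arbitrary, \eqref{eq:mid} with $w=v$ shows that the open sets
\[
\big\{y:\ \|D_n(y)/n-v\|<1/j\ \text{ for some } n>j\big\},\qquad v\in\rho(F),\ j\ge1,
\]
are dense. Intersect them over all $j$ and over $v$ in a countable dense subset of $\rho(F)$. As $\rho(F,y)$ is closed, every $y$ in the resulting residual set satisfies $\rho(F,y)=\rho_p(F)=\rho(F)$.

It remains to see that $\rho(F)$ has non-empty interior. Let $G=F+t$ with $\|t\|<\delta$, and let $D_n^G$ be its displacement function. Orbits of $G$ are $\delta$-pseudo-orbits of $F$, so each value of $D_n^G$ is within $2\eta$ of a value of $D_n$. By the definition of $\rho(F)$, the distance from $D_n^G(y)/n$ to $\rho(F)$ then tends to zero uniformly in $y$. As $G$ lifts a map that preserves $\lambda$,
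\[
\int\frac{D^G_n}{n}\,d\lambda=\int D_1\,d\lambda+t\qquad\text{for all } n .
\]
By convexity this vector lies in $\rho(F)$. Hence $\rho(F)$ contains a ball of radius $\delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:convex}]
Generic volume-preserving homeomorphisms of $\T^d$, $d\ge2$, have the shadowing property \cite[Theorem~1.3]{GL}, and being homotopic to the identity is an open condition. Apply Proposition~\ref{prop:wild}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Take $f$ in the residual set $\mathcal S\cap\bigcap_k\mathcal O_k$. By Theorem~\ref{thm:shadow}, $f$ has the shadowing property. Proposition~\ref{prop:wild} gives item (1) and shows that $W_f$ is residual. In particular $W_f$ is non-empty, so it is one of the level sets $L=\{y:\rho(F,y)=\rho(F,x)\}$.

Fix any such $L$. If $1/k\le\eta_0$, then by Lemma~\ref{lem:lift} the set $L$ contains all points that $\frac1k$-shadow the orbit of $x$. Theorem~\ref{thm:shadow}, applied to this orbit, gives $\vep_k\to0$ with
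\[
h_L(f,\vep_k)\ge\Big(2-\frac1k\Big)|\log\vep_k| .
\]
By \eqref{eq:compare} and \eqref{eq:pressure}, $P_L(f,\psi)=P_{\rm top}(f,\psi)=+\infty$ for all $\psi$. By \eqref{eq:compare} and Lemma~\ref{lem:upper},
\[
2\le\umd_L(f)\le\umd(f)\le2
\quad\text{and}\quad
0\le\lmd_L(f)\le\lmd(f)=0 .
\]
This proves the theorem. \qed

\section{The set of points that shadow a pseudo-orbit}\label{sec:shadow}

This section proves Theorem~\ref{thm:shadow}. For $m\ge3$, cut $\T^2$ into $m^2$ closed squares of side $1/m$. For a square $Q$, let $Q^*$ be its interior with the center removed, and let $X^*=\bigcup_QQ^*$. A \emph{stirring} is an area-preserving homeomorphism of $\T^2$ that maps each square onto itself and fixes every point outside $X^*$. Stirrings form a group, and they belong to $\cH$ because squares are convex.

\subsection{Two kinds of stirring}

The first kind moves finitely many points, as in \cite{OU}: \emph{any list of distinct points of $X^*$ can be sent by a stirring to any disjoint list of distinct points of $X^*$ lying in the same respective squares.} To see this, let $V$ be $Q^*$ minus a finite set. Two nearby points of $V$ are exchanged by rotating the circles around their midpoint, through an angle that depends continuously on the radius and vanishes outside a small disk in $V$. So the stirrings supported in $V$ have open orbits in $V$. As $V$ is connected, they act transitively on it. We can therefore move the points one at a time, keeping the others fixed.

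The second kind is a twist. Let $c$ be the center of $Q$ and let $c+\gamma(\theta)$, $\theta\in\R/\Z$, parametrize $\partial Q$ at constant speed. Write the points of $Q\setminus\{c\}$ as $c+r\gamma(\theta)$ with $0<r\le1$. Since $|\det(\gamma,\gamma')|$ is constant, the area element is a constant multiple of $r\,dr\,d\theta$. For each integer $M$, the formula
\[
T_M(r,\theta)=(r,\theta+Mr),
\]
applied in every square, therefore defines a stirring.

\subsection{Orbits through marked points}

\begin{lemma}\label{lem:twist}
Let $f\in\cH$, let $P\subset X^*\cap f^{-1}(X^*)$ be finite and let $\vep>0$. There are a stirring $\phi$ and a neighborhood $\cU\subset\cH$ of $\phi\circ f$ with the following property. If $g\in\cU$ and $(p_n)_{n\ge0}$ is a sequence in $P$ such that $f(p_n)$ and $p_{n+1}$ lie in the same square for all $n$, then some point $\vep$-shadows $(p_n)$ under $g$.
\end{lemma}

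\begin{proof}
\emph{Step 1: the boxes.}
Fix $a,b$ with $0<a<r(p)<b<1$ for all $p\in P$. In the square containing $p$, consider the arc
\[
I_p=\{r=r(p),\ |\theta-\theta(p)|\le\alpha\}.
\]
Take $0<\alpha<1/4$ so small that these arcs are pairwise disjoint and $I_p\subset B(p,\vep)\cap f^{-1}(X^*)$. Choose a stirring $\phi_0$ such that $u=\phi_0\circ f$ sends one endpoint of each $I_p$ into $\{r<a\}$ and the other into $\{r>b\}$. Now thicken $I_p$ to the box
\[
R_p=\{|r-r(p)|\le\tau,\ |\theta-\theta(p)|\le\alpha\},
\]
and call its sides $\theta=\theta(p)\pm\alpha$ its \emph{ends}. Fix $\tau>0$ so small that, for every $p$, the box $R_p$ lies in $B(p,\vep)\cap f^{-1}(X^*)\cap\{a<r<b\}$, and $u$ sends one of its ends into $\{r<a\}$ and the other into $\{r>b\}$. We say that a path \emph{crosses} $R_p$ if it lies in $R_p$ and joins its two ends.

\smallskip
\emph{Step 2: the twist.}
The box $R_p$ is compact and simply connected, and $u(R_p)\subset Q^*$, where $Q$ is the square containing $f(p)$. So $\theta\circ u$ has a continuous lift $\theta_p:R_p\to\R$. Let $C$ bound all the functions $|\theta_p|$. Choose an integer $M\ge(2C+4)/\tau$ and put $\phi=T_M\circ\phi_0$.

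On $R_p$ the coordinates of $\phi\circ f$ are $r\circ u$ and $\theta_p+M\,r\circ u$. Hence, for all $g$ in a small neighborhood $\cU$ of $\phi\circ f$ and all $p\in P$, we still have $g(R_p)\subset Q^*$, and $\theta\circ g$ has a continuous lift $\Theta_p:R_p\to\R$ such that
\begin{equation}\label{eq:twist}
|r\circ g-r\circ u|<\tau/2
\quad\text{and}\quad
|\Theta_p-M\,r\circ u|<C+1
\qquad\text{on } R_p .
\end{equation}

\smallskip
\emph{Step 3: stretching paths.}
Let $g\in\cU$ and let $p,q\in P$ be such that $f(p)$ and $q$ lie in the same square. We claim that \emph{every path that crosses $R_p$ has a subpath whose image under $g$ crosses $R_q$.}

Along the path, $r\circ u$ takes values below $a$ and above $b$. So there is a subpath on which $r\circ u$ stays in $[r(q)-\tau/2,\,r(q)+\tau/2]$ and runs from one endpoint of this interval to the other. By \eqref{eq:twist}, on this subpath $|r\circ g-r(q)|<\tau$, while $\Theta_p$ changes by at least $M\tau-2(C+1)\ge2$. The range of $\Theta_p$ on it thus contains an integer translate of $[\theta(q)-\alpha,\,\theta(q)+\alpha]$. Pass to a further subpath on which $\Theta_p$ stays in that translate and runs from one endpoint to the other. Its image crosses $R_q$, as claimed.

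Now let $(p_n)$ be as in the statement. Starting with $I_{p_0}$ and applying the claim $n$ times, we see that $\bigcap_{j=0}^ng^{-j}(R_{p_j})$ is non-empty. These compact sets are nested, so they have a common point. That point $\vep$-shadows $(p_n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:shadow}}

Fix $k$ and $f_0\in\cH$. It suffices to find, arbitrarily close to $f_0$, a non-empty open set of maps with the stated property. Take $m$ large, so that in particular the squares have diameter less than $1/(2k)$.

\smallskip
\emph{Step 1: general position.}
For squares $Q,Q'$, consider the open set of differences $O_{Q,Q'}=(Q')^*-f_0(Q^*)\subset\T^2$. Its closure contains $Q'-f_0(Q)$ and its boundary is nowhere dense. Choose a small $t\in\T^2$ outside these finitely many boundaries and put $f=f_0+t$.

Write $Q\to Q'$ if $f(Q)\cap Q'\ne\emptyset$. In that case $t$ lies in the closure of $O_{Q,Q'}$, hence in $O_{Q,Q'}$ itself. This means that the open set $Q^*\cap f^{-1}((Q')^*)$ is non-empty.

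\smallskip
\emph{Step 2: the perturbation.}
A non-empty open subset of $\T^2$ contains at least a constant times $\vep^{-2}$ points at mutual distance at least $4\vep$, for all small $\vep$. So we can fix $\vep<1/(2k)$, an integer $N\ge\vep^{-(2-1/k)}$ and, for each $Q\to Q'$, a set
\[
P_{Q,Q'}\subset Q^*\cap f^{-1}((Q')^*)
\]
of $N$ points at mutual distance at least $4\vep$. Apply Lemma~\ref{lem:twist} to the union $P$ of these sets, obtaining $\phi$ and $\cU$. A stirring moves points by at most $\sqrt2/m$, so $\phi\circ f$ is as close to $f_0$ as we wish when $m$ is large and $t$ is small.

Since $\phi$ preserves each square, the compact sets $\phi(f(Q))$ and $Q'$ are disjoint unless $Q\to Q'$. After shrinking $\cU$, there is thus $\delta>0$ such that
\begin{equation}\label{eq:edges}
g\in\cU\ \text{ and }\ \dist(g(Q),Q')<\delta\quad\Longrightarrow\quad Q\to Q' .
\end{equation}

\smallskip
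\emph{Step 3: counting.}
Let $g\in\cU$, let $(x_n)$ be a $\delta$-pseudo-orbit of $g$ and let $Z$ be the set of points that $\frac1k$-shadow it. Choose squares $Q_n\ni x_n$. By \eqref{eq:edges}, $Q_n\to Q_{n+1}$ for all $n$. Put
\[
\Omega=\prod_{n\ge0}P_{Q_n,Q_{n+1}} .
\]
If $\omega=(p_n)\in\Omega$, then $f(p_n)$ and $p_{n+1}$ both lie in $Q_{n+1}$. By Lemma~\ref{lem:twist}, some point $y_\omega$ $\vep$-shadows $\omega$ under $g$. As $p_n$ and $x_n$ both lie in $Q_n$, we have $y_\omega\in Z$.

Let $\{B_{n_i}(z_i,\vep)\}_i$ be a countable cover of $Z$ by dynamical balls of $g$. If $y_\omega$ and $y_{\omega'}$ lie in the $i$-th ball, then $\dist(p_j,p'_j)<4\vep$, and hence $p_j=p'_j$, for all $j<n_i$. So the sequences $\omega$ with $y_\omega$ in that ball lie in a single cylinder of length $n_i$. These cylinders cover $\Omega$, and the uniform product measure on $\Omega$ gives
\[
\sum_iN^{-n_i}\ge1 .
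\]
Therefore $h_Z(g,\vep)\ge\log N\ge(2-1/k)|\log\vep|$. This proves the theorem. \qed

\section{Some comments and a question}\label{sec:comments}

Specification alone does not make the set of wild points large in entropy. Consider the full shift on $\{0,1\}^{\mathbb N}$ and the points for which the frequency of the symbol $1$ accumulates on all of $[0,1]$. For any $0<\beta<1/2$ and any $\ell$, they are covered by the cylinders of words of length $n\ge\ell$ with at most $\beta n$ ones. There are at most $e^{nH(\beta)}$ such words of length $n$, where $H(\beta)=-\beta\log\beta-(1-\beta)\log(1-\beta)$. Letting $\beta\to0$ shows that these points have zero entropy, whereas the points with divergent frequency have entropy $\log2$ by \cite{Th}. Generic maps in $\cH$ behave differently because Theorem~\ref{thm:shadow} applies to every orbit, including those whose rotation vector is extremal.

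By Theorem~\ref{thm:main}, the quotient $h(f,\vep)/|\log\vep|$ generically has no limit. The limits in $\vep$ that define $\umd(f)$ and $\lmd(f)$ in \cite{LV} must therefore be read as upper and lower limits, as we have done and as is done there for subsets. Using a lower limit in $n$ in the definition of $\lmd(f)$, as \cite{LV} does, leaves its value $0$ unchanged.

The results of \cite{LV} on dissipative maps and on general maps with the gluing orbit property are neither used nor reproved here. Finally, dimension two entered through the twist and the smoothing theorem. It is natural to ask whether all the conclusions of Theorem~\ref{thm:main} hold on $\T^d$ for $d\ge3$, with upper metric mean dimension $d$.

\begin{thebibliography}{99}

\bibitem{CRV} M. Carvalho, F. B. Rodrigues and P. Varandas, \emph{Generic homeomorphisms have full metric mean dimension}, arXiv:1910.07376.

\bibitem{DGS} M. Denker, C. Grillenberger and K. Sigmund, \emph{Ergodic theory on compact spaces}, Lecture Notes in Math. 527, Springer, 1976.

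\bibitem{DOT} Y. Dong, P. Oprocha and X. Tian, \emph{On the irregular points for systems with the shadowing property}, arXiv:1510.06956.

\bibitem{FO} M. Fory\'s-Krawiec and P. Oprocha, \emph{Metric mean dimension of irregular sets for maps with shadowing}, arXiv:2211.03503.

\bibitem{GK} P.-A. Guih\'eneuf and A. Koropecki, \emph{Stability of the rotation set of area-preserving toral homeomorphisms}, Nonlinearity 30 (2017); arXiv:1609.01222.

\bibitem{GL} P.-A. Guih\'eneuf and T. Lefeuvre, \emph{On the genericity of the shadowing property for conservative homeomorphisms}, Proc. Amer. Math. Soc. 146 (2018); arXiv:1606.02924.

\bibitem{KY} J. Kennedy and J. A. Yorke, \emph{Topological horseshoes}, Trans. Amer. Math. Soc. 353 (2001), 2513--2530.

\bibitem{LR} G. Lacerda and S. Roma\~na, \emph{Typical conservative homeomorphisms have total metric mean dimension}, arXiv:2311.03607.

\bibitem{LV} H. Lima and P. Varandas, \emph{On the rotation sets of generic homeomorphisms on the torus $\T^d$}, arXiv:1901.00396.

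\bibitem{LW} E. Lindenstrauss and B. Weiss, \emph{Mean topological dimension}, Israel J. Math. 115 (2000), 1--24.

\bibitem{LL} C. Liu and X. Liu, \emph{The irregular set for maps with almost weak specification property has full metric mean dimension}, arXiv:2210.16491.

\bibitem{LM} J. Llibre and R. S. MacKay, \emph{Rotation vectors and entropy for homeomorphisms of the torus isotopic to the identity}, Ergodic Theory Dynam. Systems 11 (1991), 115--128.

\bibitem{MZ} M. Misiurewicz and K. Ziemian, \emph{Rotation sets for maps of tori}, J. London Math. Soc. 40 (1989), 490--506.

\bibitem{Mu} S. M\"uller, \emph{Uniform approximation of homeomorphisms by diffeomorphisms}, Topology Appl. 178 (2014); arXiv:0901.1002.

\bibitem{Oh} Y.-G. Oh, \emph{$C^0$-coerciveness of Moser's problem and smoothing area preserving homeomorphisms}, arXiv:math/0601183.

\bibitem{OM} Y.-G. Oh and S. M\"uller, \emph{The group of Hamiltonian homeomorphisms and $C^0$-symplectic topology}, J. Symplectic Geom. 5 (2007); arXiv:math/0402210.

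\bibitem{OU} J. C. Oxtoby and S. M. Ulam, \emph{Measure-preserving homeomorphisms and metrical transitivity}, Ann. of Math. 42 (1941), 874--920.

\bibitem{PZ} D. Papini and F. Zanolin, \emph{On the periodic boundary value problem and chaotic-like dynamics for nonlinear Hill's equations}, Adv. Nonlinear Stud. 4 (2004), 71--91.

\bibitem{PiZ} M. Pireddu and F. Zanolin, \emph{Chaotic dynamics in the Volterra predator-prey model via linked twist maps}, arXiv:0805.4367.

\bibitem{Th} D. Thompson, \emph{The irregular set for maps with the specification property has full topological pressure}, Dyn. Syst. 25 (2010); arXiv:0807.2123.

\bibitem{Yano} K. Yano, \emph{A remark on the topological entropy of homeomorphisms}, Invent. Math. 59 (1980), 215--220.

\end{thebibliography}

\end{document}
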